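\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exam}[prop]{Example}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}

\title{Characteristic varieties of germs and toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the chain complex of the universal abelian cover of the complement to a hypersurface germ is invariant under translation along the strata of a toric arrangement read off from a resolution. Hence every component of every characteristic variety, in any degree and over any field, is a connected component of an intersection of explicit hypertori. The associated primes of the integral Alexander modules have the same form. For isolated non-normal crossings, and for affine hypersurfaces, the factors of the local multivariable zeta functions suffice. For isolated non-normal crossings this reduces Libgober's problem of calculating all characteristic varieties to finitely many characters, and we give a closed formula for the depth of those having no coordinate equal to one.
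\end{abstract}

\section{Introduction}

The monodromy theorem has a qualitative part and an explicit part. The first says that the eigenvalues of the monodromy of a germ of a holomorphic function are roots of unity. The second says which roots can occur: each is a zero of some $t^{a_j}-1$, where the $a_j$ are the multiplicities of the function along the divisors of a resolution.

If a germ $X\subset\C^{n+1}$ has $r$ components, the role of the Milnor fiber passes to the universal abelian cover $\tilde U$ of the complement $U$ to $X$ in a small ball. The eigenvalues are replaced by the characteristic varieties, which are the subsets of the torus of characters $(\C^*)^r$ where the twisted homology of $U$ jumps. Libgober \cite{INNC} studied them for isolated non-normal crossings (INNC), where they are the varieties $V_k$ defined by the Fitting ideals of $\pi_n(U)$. He introduced a polynomial invariant $P$ which cuts out the divisorial part of $V_1$, and found certain components of the $V_k$ by Hodge theory. He conjectured that all components are torsion translates of subtori, and asked for a complete calculation.

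The conjecture was proved, for all germs, by Budur and Wang \cite{BW2}, after their theorem for quasi-projective varieties \cite{BW1}. This is the qualitative part of a multivariable monodromy theorem. Its proof uses the Riemann--Hilbert correspondence and a result of Gelfond--Schneider type. It needs coefficients of characteristic zero and does not say which subtori or which translations occur. (For an $\ell$-adic approach see \cite{EK}.) On the explicit side, Sabbah \cite{Sabbah} showed that the characteristic varieties are {\it contained} in a union of hypertori and extended A'Campo's formula \cite{AC} to several variables; see also \cite{BLSW}. This does not locate the components of higher codimension, such as the isolated points.

In this paper we prove the explicit part. Let $a_j\in\Z^r$ be the vectors of multiplicities of the components of $X$ along the divisors of a resolution in which the fiber over the origin is a divisor. We show that {\it every irreducible component of every characteristic variety of $U$, over any algebraically closed field, is a connected component of the set of solutions of some of the equations $t^{a_j}=1$}. For an INNC the resolution can be forgotten: {\it every component of every $V_k$ is a connected component of an intersection of components of the hypersurface $P\cdot\prod(t_i-1)=0$}. For the complement to an affine hypersurface with arbitrary singularities, the factors of the local zeta functions suffice. In that case the normals of the hypertori containing a component also satisfy a linear relation with positive coefficients.

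All of this follows from one statement about the integral chain complex of $\tilde U$ (theorem \ref{main}). Take a one-parameter subgroup of the torus of characters, and remove those hypertori of the arrangement which it does not preserve. On what remains, the complex is pulled back from the quotient torus. The proof is topological and does not use \cite{BW1} or \cite{BW2}. The subgroup corresponds to a monomial in the equations of the components. We push forward to $\C^*$ by this monomial, show that one end of $\C^*$ carries no cohomology, and cut $\C^*$ open starting from that end.

The last device is a topological form of an idea from the theory of Mellin transforms of perverse sheaves, due to Gabber and Loeser \cite{GL}; compare also Deligne's fiber functor in \cite{Katz}. That global components should be cut out by local equations goes back to the work on plane curves in \cite{charvar} and on line arrangements in \cite{LY}. Budur \cite{Budur} described the Hodge numbers of unitary local systems by polytopes. Together with \cite{BW1}, his description can be used to get a version of our global statement for complex Betti numbers, with all the divisors of a resolution in place of the zeta functions.

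The paper is organized as follows. In section \ref{prelim} we state the main theorem, deduce the constancy of Betti numbers along strata, and recall the facts about sheaves which we need. The theorem is proved in section \ref{proof}. Section \ref{modules} draws the consequences for characteristic varieties and Alexander modules, and section \ref{innc} treats INNC. The last section contains examples. One of them shows that, for a germ which is not an INNC, the zeta functions alone may not be enough.

\section{Preliminaries.}\label{prelim}

\subsection{Complements and their walls}\label{walls}

We consider two settings. In both, $M$ is a complex manifold of dimension $n+1\ge2$, $X\subset M$ is a hypersurface, $U=M-X$, and $f_1,\dots,f_r$ are nowhere vanishing functions on $U$.

In the {\it local} setting $M$ is a small open ball about $0\in\C^{n+1}$, and $f_i$ is a reduced equation of the $i$-th irreducible component $D_i$ of a germ $X$. In the {\it global} setting $M$ is projective and the $f_i$ are regular on $U$. The main global example is the complement in $\C^{n+1}\subset\PP^{n+1}$ to the zeros of pairwise non-proportional irreducible polynomials $f_i$.

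Let $\tilde U$ be the pull back of the universal cover of $(\C^*)^r$ by $(f_1,\dots,f_r)$. In the local setting, and in the main global example, it is the universal abelian cover of $U$. Put
$$R=\Z[\Z^r]=\Z[t_1^{\pm1},\dots,t_r^{\pm1}],\qquad K=C_*(\tilde U,\Z).$$
The complex $K$ is perfect over $R$, i.e.\ it is quasi-isomorphic to a bounded complex of finitely generated projective modules.

Let $\pi:Y\to M$ be a projective resolution. Thus $\pi$ is an isomorphism over $U$, and $\pi^{-1}(X)=\bigcup E_j$ is a divisor with simple normal crossings. Put
$$a_j=({\rm ord}_{E_j}f_1,\dots,{\rm ord}_{E_j}f_r)\in\Z^r,\qquad E_j^\circ=E_j-\bigcup_{l\ne j}E_l .$$
We write $e$ for the Euler characteristic and $\Phi_m$ for the $m$-th cyclotomic polynomial.

\begin{dfn}
A wall is a pair $w=(a,m)$, where $a\in\Z^r$ is a primitive vector, called the normal of $w$, and $m\ge1$. We also write $w$ for the Laurent polynomial $\Phi_m(t^a)$. The wall belongs to $E_j$ if $a_j=da$ with $d>0$ and $m\mid d$. For $x\in X$ let
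$$e_x(w)=\sum_{j:\ w\ {\rm belongs\ to}\ E_j}e\big(E_j^\circ\cap\pi^{-1}(x)\big).$$
The wall is active if $e_x(w)\ne0$ for some $x\in X$.
\end{dfn}

The numbers $e_x(w)$ are the exponents in the multivariable zeta function
\begin{equation}\label{zeta}
\zeta_x=\prod_{a_j\ne0}(t^{a_j}-1)^{e(E_j^\circ\cap\pi^{-1}(x))}=\prod_w w^{e_x(w)} .
\end{equation}
In the local setting $\zeta_x$ is the alternating product of the orders of the local Alexander modules at $x$ (\cite{Sabbah}, 2.6.2; \cite{BLSW}). There the active walls are the irreducible factors of the functions $\zeta_x$, and they do not depend on $\pi$.

Recall from \cite{INNC} that a germ is an INNC if, away from the origin, the $D_i$ are smooth and cross normally. We define a finite set of walls $\cW$ in three cases.
\begin{itemize}
\item[(i)] $X$ is any germ, and $\pi^{-1}(0)$ is a union of some of the $E_j$. Then $\cW$ consists of all walls belonging to the $E_j$.
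\item[(ii)] $X$ is an INNC. Then $\cW$ consists of the active walls. Using a resolution which is an isomorphism away from the origin, one sees that these are the factors of $\zeta_0$ and the polynomials $t_i-1$.
\item[(iii)] The setting is global. Then $\cW$ consists of the active walls.
\end{itemize}

For a primitive vector $\varphi\in\Z^r$, let $R_\varphi\subset R$ be the subring spanned by the monomials $t^a$ with $a\cdot\varphi=0$. Let $P_\varphi$ be the product of the walls $(a,m)\in\cW$ such that
$$a\cdot\varphi\ne0\ \ \mbox{in cases (i) and (ii)},\qquad a\cdot\varphi>0\ \ \mbox{in case (iii)}.$$
The following theorem is proved in section \ref{proof}.

\begin{theo}\label{main}
In each of the three cases, and for every primitive $\varphi\in\Z^r$, there is a perfect complex $K_\varphi$ over $R_\varphi$ such that
$$K\otimes_R R[1/P_\varphi]\ \cong\ K_\varphi\otimes_{R_\varphi}R[1/P_\varphi]$$
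in the derived category of $R[1/P_\varphi]$.
\end{theo}

The theorem clearly remains true if $\cW$ is replaced by a larger finite set of walls, and so do its consequences below.

Let $\F$ be an algebraically closed field and $T=(\F^*)^r$. A character $\chi\in T$ makes $\F$ into an $R$-module $\F_\chi$. A {\it layer} is a connected component of the common zero set in $T$ of a subset of $\cW$. The empty subset gives the layer $T$. There are finitely many layers.

Let $\cW(\chi)$ be the set of walls in $\cW$ vanishing at $\chi$. The smallest layer through $\chi$ is $Z=\chi S$. Here $S$ is the subtorus generated by the subgroups $u^\varphi=(u^{\varphi_1},\dots,u^{\varphi_r})$, with $\varphi$ orthogonal to the normals of all walls in $\cW(\chi)$. The {\it stratum} of $\chi$ is the dense open subset
$$Z^\circ=\{\chi'\in Z\mid \cW(\chi')=\cW(\chi)\}$$
of $Z$. The strata form a finite partition of $T$.

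\begin{coro}\label{constant}
For every $i$, the functions
\begin{equation}\label{functions}
\chi\mapsto\dim H_i(U,\F_\chi),\qquad \chi\mapsto\dim H_i(\tilde U,\F)\otimes_{\F[\Z^r]}\F_\chi
\end{equation}
are constant on each stratum.
\end{coro}

\noindent{\it Proof.} Let $b$ be either function. The characters $\chi$ and $\chi u^\varphi$ agree on $R_\varphi$. Hence theorem \ref{main} gives
\begin{equation}\label{move}
b(\chi)=b(\chi u^\varphi)\quad\mbox{whenever } P_\varphi(\chi)\ne0\mbox{ and }P_\varphi(\chi u^\varphi)\ne0 .
\end{equation}
Let $Z$ be a coset of $S$ as above, and let $\varphi^1,\dots,\varphi^l$ be a basis of the lattice of one-parameter subgroups of $S$. No $P_{\varphi^j}$ has a zero on $Z^\circ$. Fix $\chi\in Z^\circ$ and consider the points $\chi u_1^{\varphi^1}\cdots u_l^{\varphi^l}$ all of whose partial products lie in $Z^\circ$. They form a non-empty Zariski open subset of $Z$, on which $b=b(\chi)$ by (\ref{move}). Since $Z$ is irreducible, any two such subsets meet. \hfill$\Box$

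\subsection{Constructible complexes}\label{constr}

We refer to \cite{Dimca}, \cite{KS} and \cite{Sch} for the facts in this subsection and the next. The coefficient rings will be $R$, $R_\varphi$ and fields.

The derived direct image of a local system of finite rank from the complement to a closed analytic subset is constructible. Restriction to analytic subsets and proper direct images preserve constructibility. The cohomology of a constructible complex on a compact subanalytic set, or on a pair of such sets, is a perfect complex. These operations are locally computed from finite triangulations, so they commute with derived change of the coefficient ring.

We shall also use Nakayama's lemma in the following form. A perfect complex over $R$ becomes acyclic over $R[1/P_\varphi]$ if its derived tensor product with $\F_\chi$ is acyclic for all $\F$ and all $\chi$ with $P_\varphi(\chi)\ne0$.

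\subsection{Nearby cycles}\label{nearby}

Let the coefficients be a field, and let $z$ be the coordinate on $\PP^1$. For a constructible complex $\cG$ on $M\times\PP^1$, denote by $\Psi(\cG)$ the summand of its nearby cycles along $z=0$ on which the monodromy is unipotent. This is a constructible complex on $M$, and it depends only on the restriction of $\cG$ to $z\ne0$. We use the same notation on $Y\times\PP^1$.

The functor $\Psi$ commutes with proper direct images. Up to a shift, it is exact on perverse sheaves and commutes with Verdier duality. If $\cG$ is the derived direct image of its restriction to $z\neq0$ and $\Psi(\cG)=0$, then $\cG|_{z=0}=0$ by the Wang sequence.

If $j$ is the embedding of the complement to a hypersurface, then $Rj_*$ and $j_!$ are exact on those perverse sheaves which extend constructibly. Finally, a perverse sheaf all of whose stalks have Euler characteristic zero is itself zero. Indeed, at a general point of a component of its support the stalk is concentrated in one degree.

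\subsection{Circle actions}

\begin{lem}\label{circle}
Let $\iota:U_0\to\Omega$ be an equivariant map of manifolds with circle actions. Let $L$ be a rank one local system over a field on $U_0$, whose monodromy along each loop $\theta\mapsto e^{i\theta}p$ equals $c\ne1$. Then $R\Gamma(Z,R\iota_*L)=0$ for every invariant subset $Z\subset\Omega$.
\end{lem}

\noindent{\it Proof.} The cohomology in question is the direct limit of $H^*(\iota^{-1}N,L)$ over the open neighborhoods $N$ of $Z$. Since the circle is compact, the invariant neighborhoods are cofinal. For invariant $N$, the action is a homotopy from the identity of $\iota^{-1}N$ to itself, and parallel transport along it is multiplication by $c$. So $c$ acts as the identity on $H^*(\iota^{-1}N,L)$, and this group is zero. \hfill$\Box$

\section{Translation invariance.}\label{proof}

In this section we prove theorem \ref{main}. Let $\cL$ be the local system of free $R$-modules of rank one on $U$ which has monodromy $t^a$ along a loop on which $(f_1,\dots,f_r)$ has winding vector $a$. The complex $R\Gamma(U,\cL)$ is dual to $K$, up to the involution $t\mapsto t^{-1}$. This involution preserves $R_\varphi$, and preserves $P_\varphi$ up to a unit. So it is enough to prove the theorem with $R\Gamma(U,\cL)$ in place of $K$.

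Put $g=\prod f_i^{\varphi_i}$ and consider its graph
$$\iota:U\to M\times\PP^1,\qquad \iota(x)=(x,g(x)).$$
The image is Zariski open in its closure, which is analytic. Let $C=\{0\}$ in the local setting and $C=M$ in the global one. Let $q:C\times\PP^1\to\PP^1$ be the projection, and put
$$\cG=R\iota_*\cL,\qquad \cQ=Rq_*\big(\cG|_{C\times\PP^1}\big).$$
By proper base change for $M\times\PP^1\to M$, together with the conic structure of $X$ in the local setting,
$$R\Gamma(U,\cL)=R\Gamma(\PP^1,\cQ).$$

Choose $v\in\Z^r$ with $v\cdot\varphi=1$ and put $s=t^v$, so that $R=R_\varphi[s^{\pm1}]$. On a loop with winding vector $a$, the function $g$ has winding number $a\cdot\varphi$. Hence $\cL=\cL'\otimes_\Z g^*{\cal K}$, where $\cL'$ is a rank one local system over $R_\varphi$, and ${\cal K}$ is the rank one local system over $\Z[s^{\pm1}]$ on $\C^*$ with monodromy $s$. Define $\cQ'$ in the same way as $\cQ$, starting from $\cL'$. Since ${\cal K}$ is locally constant, section \ref{constr} gives
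\begin{equation}\label{projection}
\cQ|_{\C^*}=\cQ'|_{\C^*}\otimes_\Z{\cal K}.
\end{equation}

The cohomology sheaves of $\cQ'|_{\C^*}$ are locally constant outside a finite set $\Sigma$. Decompose $\PP^1$ into two closed discs $\Delta_0$, $\Delta_\infty$ centered at $0$, $\infty$ and a closed annulus $A$ containing $\Sigma$ in its interior. Let $S_0$ and $S_\infty$ be the boundary circles. Then $R\Gamma(\Delta_0,\cQ)$ is the stalk $\cQ_0$, and similarly at infinity.

\bigskip
\noindent{\it Step 1. It suffices to prove that, after inverting $P_\varphi$,}
\begin{equation}\label{end}
\cQ_0=0\qquad{\it and}\qquad R\Gamma(S_0,\cQ)=0 .
\end{equation}

Assume (\ref{end}) for every $\varphi$, and invert $P_\varphi$. We claim that the restriction maps
$$R\Gamma(\Delta_0,\cQ)\to R\Gamma(S_0,\cQ),\qquad R\Gamma(\Delta_\infty,\cQ)\to R\Gamma(S_\infty,\cQ)$$
are isomorphisms. In cases (i) and (ii) all four terms vanish, because $P_{-\varphi}=P_\varphi$ and replacing $\varphi$ by $-\varphi$ interchanges $0$ and $\infty$. In case (iii) the claim holds even before inverting $P_\varphi$, because $\cQ$ is the derived direct image of $Rg_*\cL$ from $\C^*$ to $\PP^1$. The Mayer--Vietoris sequence and the second part of (\ref{end}) now give
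$$R\Gamma(\PP^1,\cQ)\cong R\Gamma(A,\cQ)\cong R\Gamma_c(A-S_0,\cQ).$$

Let $\sigma$ be a radial segment joining $S_0$ to $S_\infty$ and missing $\Sigma$. A locally constant sheaf on the half-open interval $\sigma-S_0$ has no cohomology with compact support. So the last complex equals $R\Gamma_c(O,\cQ)$, where $O=A-(S_0\cup\sigma)$. The set $O$ is simply connected, so ${\cal K}$ is constant on it. By (\ref{projection}),
$$R\Gamma_c(O,\cQ)=R\Gamma_c(O,\cQ')\otimes_{R_\varphi}R .$$
Since $R\Gamma_c(O,\cQ')$ is perfect over $R_\varphi$, this is the assertion of the theorem.

\medskip
By section \ref{constr}, condition (\ref{end}) can be checked at characters. From now on we fix an algebraically closed field $\F$ and $\chi\in(\F^*)^r$ with $P_\varphi(\chi)\ne0$. We put $L=\cL\otimes_R\F_\chi$, and the letters $\cG$ and $\cQ$ will denote the complexes built from $L$. We also use the graph $\iota_Y:U\to Y\times\PP^1$ and the complex $\cG_Y=R\iota_{Y*}L$, whose direct image on $M\times\PP^1$ is $\cG$.

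Suppose that $y\in E_j$ and $a_j\cdot\varphi\ne0$. Choose coordinates at $y$ in which the divisors through $y$ are coordinate hyperplanes. After multiplying the equation of $E_j$ by a root of a unit, we may assume that $g$ is a Laurent monomial in these coordinates. Let the circle rotate the equation of $E_j$ with weight $1$ and the coordinate $z$ with weight $a_j\cdot\varphi$. Over a small polydisc about $y$ the map $\iota_Y$ is then equivariant, and the monodromy of $L$ along the orbits is $\chi^{a_j}$. We call this action the {\it rotation about $E_j$}.

\bigskip
\noindent{\it Step 2. Condition (\ref{end}) holds in case (i).}

\medskip
Let $Y_0=\pi^{-1}(0)$, and let ${\cal H}$ be the derived direct image of $\cG_Y|_{Y_0\times\C^*}$ on $Y_0\times\PP^1$. Since $Y_0$ is compact, proper base change gives
$$\cQ_0=R\Gamma(Y_0\times\{0\},\cG_Y),\qquad R\Gamma(S_0,\cQ)=R\Gamma(Y_0\times\{0\},{\cal H}).$$
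So it is enough to show that the stalks of $\cG_Y$ and ${\cal H}$ vanish at each point $(y,0)$ with $y\in Y_0$.

If $a_j\cdot\varphi\le0$ for all $E_j$ through $y$, then $|g|$ is bounded below near $y$. Then $(y,0)$ is not in the closure of the graph, and both stalks vanish.

Otherwise take $E_j$ through $y$ with $a_j\cdot\varphi>0$. The polynomial $t^{a_j}-1$ divides $P_\varphi$, so $\chi^{a_j}\ne1$. Near $y$ the set $Y_0$ is a union of coordinate hyperplanes. Therefore the rotation about $E_j$ preserves the point $(y,0)$ and the sets $(Y_0\cap N)\times\{0<|z|<\delta\}$, where $N$ is a small polydisc about $y$. Lemma \ref{circle}, applied to this point and to these sets, shows that both stalks vanish.

\bigskip
\noindent{\it Step 3. In cases (ii) and (iii) one has $\Psi(\cG)=0$.}

\medskip
The map $\iota$ is a closed embedding into $U\times\PP^1$, followed by the embedding of the complement to a hypersurface. Hence $\cG$ and $\Psi(\cG)$ are perverse up to shifts. By section \ref{nearby} it is enough to show that $e(\Psi(\cG)_x)=0$ for all $x\in M$. For $x\in U$ the stalk is zero. For $x\in X$ we use $\Psi(\cG)=R\pi_*\Psi(\cG_Y)$. It shows that $e(\Psi(\cG)_x)$ is the integral of $e(\Psi(\cG_Y)_y)$ over $\pi^{-1}(x)$ with respect to the Euler characteristic.

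Let $I$ be the set of $j$ with $y\in E_j$. If $a_j\cdot\varphi\le0$ for all $j\in I$, the stalk at $y$ is zero, as in step 2. Otherwise use coordinates in which $g$ is a monomial. The stalk of the nearby cycles is the cohomology of $L$ on the set $g=z$ in a small polydisc, for $0<|z|\ll1$. On this set, the logarithms of the absolute values of the coordinates indexed by $I$ fill a non-empty convex set. So the set retracts onto a fiber $F$ of the homomorphism $(S^1)^I\to S^1$ with exponents $a_j\cdot\varphi$, and the monodromy is a translation.

If $|I|\ge2$, then $F$ is a union of cosets of a torus $F^0$ of positive dimension. Either $L$ is non-trivial on $F^0$ and $H^*(F,L)=0$, or
$$H^*(F,L)=H^0(F,L)\otimes H^*(F^0,\F)$$
with the monodromy acting trivially on the second factor. In both cases the unipotent part has Euler characteristic zero.

If $I=\{j\}$, then $F$ consists of $a_j\cdot\varphi$ points which are permuted cyclically. The dimension of the unipotent part is the order at $u=1$ of the polynomial $\chi^{a_j}u^{a_j\cdot\varphi}-1$.

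Factoring these polynomials as in (\ref{zeta}), we obtain
$$e(\Psi(\cG)_x)=\sum_{w=(a,m),\ a\cdot\varphi>0}e_x(w)\cdot{\rm ord}_{u=1}\Phi_m(\chi^au^{a\cdot\varphi}).$$
If $w$ is not active, the first factor is zero. If $w$ is active, it divides $P_\varphi$, and the second factor is zero. This proves the claim.

It follows that $\cG|_{z=0}=0$, and hence that $\cQ_0=0$. In case (iii) we have $R\Gamma(S_0,\cQ)=\cQ_0$, so that case is complete.

\bigskip
\noindent{\it Step 4. End of the proof in case (ii).}

\medskip
Here $\cQ$ is the restriction of $\cG$ to $\{0\}\times\PP^1$, and it remains to prove $R\Gamma(S_0,\cQ)=0$. For this it suffices to show that $\Psi(\cQ)=0$. Nearby cycles do not commute with restriction, so this does not follow formally from step 3.

Let $I_0=\{i\mid\chi_i=1\}$. The walls $t_i-1$ are in $\cW$ and $P_\varphi(\chi)\neq0$, so $\varphi_i=0$ for $i\in I_0$. Put
$$X'=\bigcup_{i\notin I_0}D_i,\qquad V=M-X'.$$
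Since $\varphi\ne0$, the hypersurface $X'$ is non-empty and contains the origin. So the $D_i$ with $i\in I_0$ have simple normal crossings in $V$. Both $L$ and the nowhere vanishing function $g$ extend to $V$. Let $j:U\to V$ be the inclusion and let $\kappa:V\to M\times\PP^1$ be the graph of $g$. Then $\cG=R\kappa_*Rj_*L$.

Restrict $\cG$ to the parts of $M\times\PP^1$ lying over $V$, over $X'-\{0\}$ and over $0$, and extend each restriction by zero. The three complexes are $\kappa_!Rj_*L$, a complex which we call ${\cal C}$, and $\cQ$. The complex $\cG$ is an iterated extension of them, and $\Psi(\cG)=0$. So it is enough to show that $\Psi$ kills the first two.

The complex $\kappa_!Rj_*L$ is dual, up to a shift, to $R\kappa_*j_!L^{-1}$. Since $L$ extends across the normal crossing divisor $V-U$, the perverse sheaves $j_!L^{-1}[n+1]$ and $Rj_*L^{-1}[n+1]$ have the same composition factors. These are the shifted restrictions of $L^{-1}$ to $V$ and to the components of the intersections of the $D_i\cap V$, $i\in I_0$. The functor $\Psi R\kappa_*$ is exact up to a shift. It kills $Rj_*L^{-1}$ by step 3, which applies to $\chi^{-1}$ because $P_\varphi(\chi^{-1})\ne0$. Therefore it kills every composition factor, and so it kills $j_!L^{-1}$. By duality, $\Psi(\kappa_!Rj_*L)=0$.

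Now let $G\subset X'-\{0\}$ be a connected stratum of the normal crossing divisor $X-\{0\}$. Let $I$ be the set of $i$ with $G\subset D_i$; it is not contained in $I_0$.

Suppose first that $\varphi_i=0$ for all $i\in I$. Then $g$ is holomorphic and invertible near any $x\in G$. The only possibly non-zero stalk of $\cG$ over $x$ is the cohomology of $L$ on the torus $(S^1)^I$. It vanishes, because $\chi_i\ne1$ for some $i\in I$.

Suppose next that $\varphi_i\ne0$ for some $i\in I$, so that $\chi_i\ne1$. Near $x\in G$ choose equations $x_l$ of the $D_l$, $l\in I$, such that $g=\prod x_l^{\varphi_l}$. Near a point $(x,z_0)$ with $z_0\in\C^*$, replace $x_i$ by $x_i(z/z_0)^{-1/\varphi_i}$. The equation of the graph then involves neither $z$ nor the coordinates along $G$. Hence the cohomology sheaves of $\cG$ are locally constant on $G\times\C^*$.

Lemma \ref{circle}, applied to the rotation about $D_i$, gives $R\Gamma(\{x\}\times S^1,\cG)=0$. So the monodromy of these sheaves about $z=0$ has no eigenvalue $1$. Each of them is therefore an iterated extension of external products of a local system on $G$ with a non-trivial rank one local system on $\C^*$. The functor $\Psi$ kills the extension by zero of such a product.

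There are finitely many strata $G$, so $\Psi({\cal C})=0$. This completes the proof of theorem \ref{main}. \hfill$\Box$

\section{Characteristic varieties and Alexander modules.}\label{modules}

By a {\it characteristic variety} over $\F$ we mean a set $\{\chi\in T\mid b(\chi)\ge k\}$, where $b$ is one of the functions (\ref{functions}). The first function gives the homology jump loci. The second gives the zero sets of the Fitting ideals of $H_i(\tilde U,\F)$. All these sets are Zariski closed.

\begin{theo}\label{layers}
Let $Z$ be an irreducible component of a characteristic variety over an algebraically closed field, in any of the cases (i), (ii), (iii).
\begin{enumerate}
\item $Z$ is a layer of $\cW$.
\item If $Z$ has codimension $c$, choose walls $(a^1,m_1),\dots,(a^c,m_c)$ in $\cW$ which vanish on $Z$ and have linearly independent normals. Then $Z$ is the translate of a subtorus by a point whose order divides every $c\times c$ minor of the matrix $(m_1a^1,\dots,m_ca^c)$.
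\item In case (iii), the normals $a_w$ of all the walls $w\in\cW$ vanishing on $Z$ satisfy a relation $\sum c_wa_w=0$ with all $c_w>0$.
\end{enumerate}
\end{theo}

\noindent{\it Proof.} By corollary \ref{constant}, a characteristic variety is a union of strata. It is closed, so it is the union of their closures, which are layers. This proves 1.

The layer $Z$ is a connected component of the group defined by the equations $t^{m_la^l}=1$. This group is the product of a torus and a finite group whose order divides all the minors in question. This proves 2.

Suppose that 3 fails. By Stiemke's lemma on linear inequalities, there is a primitive $\varphi$ with $a_w\cdot\varphi\le0$ for all $w$ vanishing on $Z$, and with at least one inequality strict. Then $P_\varphi$ has no zeros on $Z^\circ$. By (\ref{move}), the characteristic variety contains $\chi u^\varphi$ for all $(\chi,u)$ in a dense open subset of $Z\times\F^*$, and hence for all $(\chi,u)$. These points form an irreducible set strictly larger than $Z$, which is a contradiction. \hfill$\Box$

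\medskip
Over $\C$, torsion points are dense in each layer. So one can choose $m$, depending only on $\cW$, such that each stratum contains a character of order dividing $m$. The homology of the single cover of $U$ with group $(\Z/m)^r$, as a representation of this group, then determines all the complex jump loci of $U$.

The next result concerns the integral modules. It includes the embedded primes and the primes of positive characteristic.

\begin{theo}\label{primes}
Let $\mathfrak p$ be an associated prime of the $R$-module $H_i(\tilde U,\Z)$, in any of the three cases. Let $\F$ be an algebraically closed field with the same characteristic as $R/\mathfrak p$. Then the zero set of $\mathfrak p$ in $(\F^*)^r$ is a union of layers of $\cW$, all of them cosets of one subtorus.
\end{theo}

\noindent{\it Proof.} Let $\varphi$ be a primitive vector orthogonal to the normals of all walls of $\cW$ lying in $\mathfrak p$. Then $P_\varphi\notin\mathfrak p$. By theorem \ref{main}, $\mathfrak p$ is associated to $H_i(K_\varphi)\otimes_{R_\varphi}R_\varphi[s^{\pm1}]$. The associated primes of such a module are extended from $R_\varphi$. So the zero set of $\mathfrak p$ is invariant under $u^\varphi$.

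It is therefore invariant under the subtorus $S$ generated by all these subgroups. On the other hand, it lies in the common zero set of the walls in $\mathfrak p$. That set is a finite union of cosets of $S$, each of which is a layer. \hfill$\Box$

\medskip
Suppose that $n\ge2$ and that a germ has normal crossings in codimension one. Then $\pi_1(U)=\Z^r$ by the theorem of L\^e and Saito \cite{LS}. By the Hurewicz theorem, theorems \ref{layers} and \ref{primes} apply to the first non-zero higher homotopy group of $U$, whatever the dimension of the locus of non-normal crossings.

\section{Characteristic varieties of INNC.}\label{innc}

Let $X$ be an INNC with $r\ge2$ components. The only non-zero reduced homology group of $\tilde U$ is $H_n(\tilde U)$, which equals $\pi_n(U)$ if $n\ge2$ (\cite{INNC}, \cite{DL}). The {\it depth} of a character $\chi\in(\C^*)^r$ and the varieties $V_k$ are defined by
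$$d(\chi)=\dim H_n(\tilde U,\C)\otimes_{\C[\Z^r]}\C_\chi,\qquad V_k=\{\chi\mid d(\chi)\ge k\}.$$
The polynomial invariant $P$ of \cite{INNC} is the order of $H_n(\tilde U,\C)$. By Sabbah's formula recalled in section \ref{walls}, $P=\zeta_0^{(-1)^n}$ up to a unit. So case (ii) of corollary \ref{constant} and of theorem \ref{layers} gives the following.

\begin{theo}\label{inncmain}
The depth is constant on the strata of the toric arrangement
$$P(t_1,\dots,t_r)\cdot(t_1-1)\cdots(t_r-1)=0 .$$
Every irreducible component of every $V_k$ is a layer of this arrangement.
\end{theo}

It remains to find the depth of one torsion character in each stratum. For $\chi\ne1$ one has $d(\chi)=\dim H_n(U,\C_\chi)$ (see \cite{DL}, which also computes $d(1)$). This is the multiplicity of a character in the homology of a finite cover. Outside the hypertori $t_i=1$ there is a closed formula.

Take a resolution which is an isomorphism away from the origin and for which $\pi^{-1}(0)$ is a divisor. Let $\chi$ have order $m$. The equations $z_i^m=f_i$ define an isolated complete intersection singularity ${\cal V}$ with an action of $(\Z/m)^r$. Let $\tilde Y$ be the normalization of $Y\times_M{\cal V}$. For a non-empty set $I$ of exceptional divisors, let $\tilde E_I\subset\tilde Y$ be the preimage of their intersection. Let $b_k(I,\chi)$ be the dimension of the $\chi$-eigenspace of $H^k(\tilde E_I,\C)$. It is zero unless $\chi^{a_j}=1$ for all $j\in I$, since the class of $a_j$ acts trivially on the preimage of $E_j$.

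\begin{prop}\label{formula}
If $\chi$ has finite order and $\chi_i\ne1$ for all $i$, then
$$d(\chi)=\sum_{I}\ \sum_{k=n+1-2|I|}^{n}(-1)^{n+1+|I|+k}\,b_k(I,\chi).$$
\end{prop}

\noindent{\it Proof.} Let $\Lambda$ be the link of ${\cal V}$. Since no $\chi_i$ equals $1$, the depth is the dimension of the $\chi$-eigenspace of $H^n(\Lambda,\C)$ (\cite{INNC}, section 4). All representations below are defined over the rationals, so we need not distinguish $\chi$ from $\chi^{-1}$.

To a graded mixed Hodge structure $H^*$ with an action of $(\Z/m)^r$ attach the polynomial
$$\sum_{k,l}(-1)^k\dim({\rm Gr}^W_lH^k)_\chi\,u^l .$$
The space $\tilde Y$ and the projective varieties $\tilde E_I$ have only abelian quotient singularities. Hence $\tilde E_I$ has the polynomial $p_I(u)=\sum(-1)^kb_k(I,\chi)u^k$, and Poincar\'e duality gives $p_I(u)=u^{2(n+1-|I|)}p_I(1/u)$.

By the Mayer--Vietoris spectral sequence, the exceptional set $\tilde E$ of $\tilde Y$ has the polynomial $\sum(-1)^{|I|-1}p_I$. There is an exact sequence of mixed Hodge structures
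$$\cdots\to H^k_{\tilde E}(\tilde Y)\to H^k(\tilde E)\to H^k(\Lambda)\to\cdots ,$$
in which $H^k_{\tilde E}(\tilde Y)=H^{2n+2-k}(\tilde E)^*(-n-1)$. So the polynomial of $\Lambda$ is
\begin{equation}\label{weight}
\sum_I(-1)^{|I|-1}(1-u^{2|I|})\,p_I(u).
\end{equation}

By the semipurity theorem (\cite{Steenbrink}, (1.12)), the weights of $H^k(\Lambda)$ are at most $k$ for $k\le n$, and at least $k+1$ for $k\ge n+1$. The link is $(n-1)$-connected \cite{Hamm}, so $H^k(\Lambda)_\chi=0$ for $k<n$. Therefore $(-1)^nd(\chi)$ is the sum of the coefficients of (\ref{weight}) in degrees at most $n$. This is the stated formula. \hfill$\Box$

\section{Examples and Remarks}

\begin{exam}{\rm
Let $n\ge3$, $f_1=x_0^2+\dots+x_n^2$ and $f_2=x_0$. One blow up resolves this INNC. The exceptional divisor has $a=(2,1)$ and $e(E^\circ)=(-1)^n$, so $P=t_1^2t_2-1$.

A face of quasiadjunction in the sense of \cite{INNC} would lie on a line $2(1-\gamma_1)+(1-\gamma_2)=l$ with $l\ge n+1$. Such a line misses the unit square. So $V_1$ contains a curve but has no principal component. Theorem \ref{inncmain} covers such components as well.}
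\end{exam}

\begin{exam}{\rm
Let $n=1$, $f_1=x^2-y^3$ and $f_2=y^2-x^3$. The exceptional curves of the minimal resolution form a chain with the vectors
$$(3,2),\quad(6,4),\quad(2,2),\quad(4,6),\quad(2,3),$$
and the two branches meet the second and the fourth curve. Hence
$$P=(1+t_1^3t_2^2)(1+t_1^2t_2^3).$$
The two walls meet at the five points $(\xi,\xi)$ with $\xi^5=-1$.

At a general torsion point of either wall, proposition \ref{formula} gives depth $1$. By theorem \ref{inncmain}, these five points are therefore the only candidates for points of $V_2$ with $t_1,t_2\ne1$. If $\xi\ne-1$, the second and the fourth curve contribute $b_1=1$ each, and the depth is $2$. If $\xi=-1$, the middle curve contributes $-1$ and its two double points contribute $1$ each, so the depth is $1$.}
\end{exam}

\begin{exam}{\rm
For a general germ the active walls do not suffice. Consider the union of two Whitney umbrellas in $\C^3$:
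$$f_1=y^2-xz^2,\qquad f_2=z^2-xy^2 .$$
Blow up the $x$-axis. In the chart $z=yv$ we have $f_1=y^2(1-xv^2)$ and $f_2=y^2(v^2-x)$, and the other chart is symmetric. This is a resolution near the origin. So all active walls divide $(t_1-1)(t_2-1)(t_1^2t_2^2-1)$.

The fiber over the origin is a projective line, which meets the proper transforms at $v=0$ and $v=\infty$. The cohomology $H^*(U,\C_\chi)$ is the cohomology of this line with coefficients in the direct image of the local system. Let $\chi_1,\chi_2\ne1$. Then the direct image vanishes at $v=0$ and $v=\infty$. On the remaining $\C^*$ it vanishes unless $\chi_1^2\chi_2^2=1$. In that case it has two cohomology sheaves, both of rank one with monodromy $\chi_2^{\pm2}$.

Thus the only character with $\chi_1,\chi_2\ne1$ and non-zero cohomology is $(-1,-1)$. It is an isolated point of a jump locus. Of the walls above, only $t_1t_2-1$ vanishes there, so it is not a layer of the arrangement of active walls. This shows that the INNC hypothesis in case (ii) and the hypothesis on $\pi^{-1}(0)$ in case (i) cannot be dropped.}
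\end{exam}

\begin{exam}{\rm
Let $U$ be the complement to an arrangement of $d$ hyperplanes in a projective space. Then $H_1(U)=\Z^d/\Z(1,\dots,1)$. Blowing up the dense edges gives a resolution (cf.\ \cite{CDO}), and the divisor over an edge $F$ has the monomial $t_F=\prod_{H\supset F}t_H$.

Apply theorem \ref{layers} with all the walls belonging to these divisors. Let $Z$ be a component of a characteristic variety, in any degree and over any algebraically closed field. Let ${\cal R}$ be the set of dense edges with $t_F=1$ on $Z$. Then $Z$ is a connected component of the group $\{t_F=1,\ F\in{\cal R}\}$. Moreover, there are numbers $c_F>0$, for $F\in{\cal R}$, such that $\sum_{F\subset H}c_F$ is the same for all hyperplanes $H$. This should be compared with the nonresonance criteria of \cite{CDO} and \cite{Xie}.

For instance, take the eight lines $xy(x^2-y^2)(x^2-z^2)(y^2-z^2)=0$. The equations $t_F=1$ of the seven points of multiplicity at least three define two cosets of a one-dimensional torus. One of them is Suciu's translated component \cite{Suciu}. The weights $c_F$ equal $1$ at the four points $(\pm1:\pm1:1)$ and $2$ at the other three.}
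\end{exam}

\begin{rem}{\rm
Theorem \ref{layers} gives a finite list of candidates in terms of numerical data, but it does not say which of them occur. For arrangements the list depends only on the intersection lattice; we prove nothing about whether the choice from the list does. For an INNC, proposition \ref{formula} makes the choice outside the hypertori $t_i=1$. On the strata inside them we have only the reduction to the homology of one finite cover, and no closed formula.}
\end{rem}

\end{document}
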